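# A short proof that transductions of bounded expansion classes can be reversed efficiently

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier, Gajarský and Pilipczuk proved that graphs from a monadically stable class of inherently linear neighborhood complexity can be encoded, in time $O(n^4)$, in a class of bounded expansion that is transducible from the original class. We give a short, self-contained proof with running time $O(n^3)$. We eliminate near-twins once and record the sets on which they differ. These sets form a tree of bounded height, and every neighborhood is a sum modulo 2 of boundedly many of its nodes. No recursion or neighborhood covers are needed.

## 1. Introduction

### Definitions

Graphs are finite, simple and nonempty. We write $N(v)$ for the open neighborhood of $v$ and $\triangle$ for symmetric difference.

An *interpretation* defines a graph inside a vertex-colored graph by two first-order formulas, one for the vertices and one for the edges. A *transduction* takes a fixed number of copies of a graph, with a relation linking the copies of each vertex. It then marks vertices arbitrarily with a fixed number of unary predicates, defines new edges by a fixed first-order formula, and takes any induced subgraph. A class $\mathscr D$ is *transducible* from $\mathscr C$ if one transduction produces all graphs of $\mathscr D$ from graphs of $\mathscr C$. Transductions compose, by substitution of formulas.

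A *ladder of order $t$* consists of vertices $a_1,\dots,a_t,b_1,\dots,b_t$ such that $a_ib_j$ is an edge exactly when $i\le j$. The bipartite graph with just these edges is a *half-graph*. A class $\mathscr C$

- is *edge-stable* if the ladders in its graphs have bounded order;
- is *monadically stable* if the class of all half-graphs is not transducible from it;
- has *linear neighborhood complexity* if there is $c$ such that $|\{N(v)\cap A: v\in V(G)\}|\le c|A|$ for all $G\in\mathscr C$ and all nonempty $A\subseteq V(G)$;
- has *inherently linear neighborhood complexity* if every class transducible from it has linear neighborhood complexity.

Monadically stable classes are edge-stable, since a transduction with two copies turns a ladder into a half-graph.

A graph $J$ is a *depth-$r$ minor* of $H$ if $H$ contains disjoint rooted trees $T_z$, $z\in V(J)$, of height at most $r$, with an edge between $T_z$ and $T_{z'}$ whenever $zz'\in E(J)$. A class has *bounded expansion* if, for every $r$, the ratio $|E(J)|/|V(J)|$ is bounded over the depth-$r$ minors $J$ of its graphs.

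### The theorem and previous work

**Theorem 1.** *Let $\mathscr C$ be a monadically stable class of inherently linear neighborhood complexity. There are a class $\mathscr D$ of bounded expansion transducible from $\mathscr C$, an interpretation $I$, and an algorithm that, given an $n$-vertex graph $G\in\mathscr C$, computes in time $O(n^3)$ a colored graph $H\in\mathscr D$ with $G=I(H)$.*

With running time $O(n^4)$, this is the main theorem of Dreier, Gajarský and Pilipczuk [1], answering a question of Gajarský et al. [2]. To my knowledge, theirs is the simplest previous proof. It has three stages.

1. After a reduction to bipartite graphs, near-twin elimination yields a cover of bounded overlap. The analysis uses Haussler's packing lemma [3], a lemma of Gajarský and McCarty [4], and two Ramsey-type arguments.
2. The cover is applied recursively, alternating sides and complementing. The recursion tree is then transduced level by level.
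3. Bounded expansion is deduced from Dvořák's theorem on induced subdivisions [5].

Related results have different conclusions. Braunfeld et al. [6] encode all monadically stable classes in almost nowhere dense classes. Mählmann and Siebertz [7] sparsify by existential positive transductions when co-matchings are excluded. Drabik et al. [8] construct covers of constant overlap in classes of bounded merge-width.

### What is new

We keep the near-twin elimination of [1], but show that a single run of it already encodes the whole graph. This removes the bipartite reduction, the covers, the Ramsey arguments, the recursion and the level-by-level transduction. The proof also avoids the three external results [3, 4, 5]. Every lemma needed for Theorem 1 is proved below.

The construction gives the following statement under weaker hypotheses.

**Theorem 2.** *Let $\mathscr C$ be an edge-stable class of linear neighborhood complexity. There are a constant $b$, an interpretation $I$ and a transduction $\mathsf T$ with the following property. Given an $n$-vertex graph $G\in\mathscr C$, one can compute in time $O(n^3)$ a colored graph $H$ such that $G=I(H)$, the underlying graph of $H$ belongs to $\mathsf T(G)$, and every edge of $H$ has an end of degree at most $b$.*

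The main new steps are Lemmas 6, 7 and 9. The form of $H$ resembles parity decompositions [9] and quasi-bushes [10]. As in [1], bounded expansion is deduced at the end from sparsity and transducibility, here directly from the definition (Lemma 10).

**Conventions for Sections 2–4.** Fix a class $\mathscr C$ as in Theorem 2. Let $c$ and $t$ be positive integers such that $c$ is a neighborhood complexity constant for $\mathscr C$ and no graph of $\mathscr C$ has a ladder of order $t$. Fix $G\in\mathscr C$ with vertex set $V$ of size $n$. We use the following constants, which are not optimized:
$$d=4^t,\qquad k=8c^2d,\qquad h=6^{d+1}k,\qquad M=(2h)^h .$$

A vertex $v$ *splits* a set $X\subseteq V$ if both *sides* $X\cap N(v)$ and $X\setminus N(v)$ are nonempty. For $A\subseteq V$, the *$A$-classes* are the classes of the equivalence relation $N(x)\cap A=N(y)\cap A$ on $V$. There are at most $c|A|$ of them when $A\neq\emptyset$.

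## 2. Three facts about rank

We use Shelah's 2-rank, also known as Littlestone dimension. For $A,X\subseteq V$, define $\operatorname{rk}_A(X)$ as follows. The empty set has rank $-1$. A nonempty set split by no vertex of $A$ has rank $0$. Otherwise,
$$\operatorname{rk}_A(X)=1+\max_{a\in A\text{ splitting }X}\ \min\{\operatorname{rk}_A(X\cap N(a)),\ \operatorname{rk}_A(X\setminus N(a))\}.$$
Write $\operatorname{rk}=\operatorname{rk}_V$. By induction, rank is monotone in $X$. The definition also gives:

> **(R)** If $X\ne\emptyset$ and $a\in A$, then at least one of $X\cap N(a)$ and $X\setminus N(a)$ has smaller $\operatorname{rk}_A$ than $X$.

The first two lemmas are classical. We include their proofs for completeness.

**Lemma 3** (Shelah; Hodges [11]). $\operatorname{rk}(V)\le d$.

*Proof.* First, $\operatorname{rk}_{A\cup B}(X)\le \operatorname{rk}_A(X)+\operatorname{rk}_B(X)$ for nonempty $X$. Indeed, if the left side is positive, take a vertex attaining the maximum in its definition, say $a\in A$. Let $X'$ be a side with smaller $\operatorname{rk}_A$. By induction on $|X|$,
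$$\operatorname{rk}_{A\cup B}(X)\le 1+\operatorname{rk}_A(X')+\operatorname{rk}_B(X')\le \operatorname{rk}_A(X)+\operatorname{rk}_B(X).$$

Next, we claim that if $\operatorname{rk}_A(X)\ge 2^s-1$, then there are $(a_1,b_1),\dots,(a_s,b_s)\in A\times X$ such that $a_ib_j$ is an edge for $i<j$ and a non-edge for $i>j$. This is trivial for $s=0$. For $s\ge1$, pick $x\in X$. One of the sets $A\cap N(x)$ and $A\setminus N(x)$, call it $A'$, satisfies $\operatorname{rk}_{A'}(X)\ge2^{s-1}$. So some $a\in A'$ splits $X$ into two sides with $\operatorname{rk}_{A'}\ge 2^{s-1}-1$. If $A'=A\cap N(x)$, apply induction to $A'$ and $X\setminus N(a)$, and append $(a,x)$. Otherwise apply it to $A'$ and $X\cap N(a)$, and prepend $(a,x)$.

For $s=2t$, the vertices $a_{2i-1}$ and $b_{2j}$ would form a ladder of order $t$. Hence $\operatorname{rk}(V)<4^t$. ∎

A nonempty set $W\subseteq V$ is *good* if every neighborhood contains less than $1/6$ or more than $5/6$ of $W$.

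**Lemma 4** (Malliaris and Shelah [12]). *Every nonempty $X\subseteq V$ has a good subset of size at least $|X|/6^d$.*

*Proof.* If $X$ is not good, some vertex splits it into two sides of size at least $|X|/6$. Pass to a side of smaller rank and repeat. This stops after at most $d$ steps. ∎

Below, "most" means more than half. We use good sets only through the following immediate property.

> **(G)** Let $W$ be good, and let each of $N,N'$ be a neighborhood or the empty set. If exactly one of $N,N'$ contains most of $W$, then $N\triangle N'$ contains more than $2/3$ of $W$. Otherwise it contains less than $1/3$ of $W$.

For $a,a'\in A$, the set $N(a)\triangle N(a')$ is a union of $A$-classes. Let $\delta_A(a,a')$ be their number. The next lemma replaces Haussler's packing lemma. Its proof uses the prediction rule of Littlestone's online learning algorithm [13].

**Lemma 5** (near-twins). *If $|A|\ge2$, then $\delta_A(a,a')\le k$ for some distinct $a,a'\in A$.*

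*Proof.* Write $[a]_S$ for the $S$-class of $a$. Choose $S\subseteq V$ minimizing
$$\Phi(S)=2cd\,|S|+\sum_{a\in A}\operatorname{rk}([a]_S).$$
Since $\Phi(S)\le\Phi(\emptyset)\le d|A|$, we have $|S|\le |A|/(2c)$. So there are at most $|A|/2$ $S$-classes. This also holds if $S=\emptyset$, as $|A|\ge 2$.

For an $S$-class $X$, put $Z(X)=\{v\in V:\operatorname{rk}(X\cap N(v))=\operatorname{rk}(X)\}$. Call $v$ a *mistake* for $a\in A$ if $v\in N(a)\triangle Z([a]_S)$. In that case
$$\operatorname{rk}([a]_{S\cup\{v\}})<\operatorname{rk}([a]_S).$$
This follows from the definition of $Z$ if $v\in N(a)$, and from (R) if $v\notin N(a)$. Adding $v$ to $S$ increases no rank in the sum. So, by minimality, each $v$ is a mistake for at most $2cd$ members of $A$.

Let $R$ contain one vertex from each $A$-class, so $|R|\le c|A|$. On average, a member of $A$ has at most $2c^2d$ mistakes in $R$. Thus more than half of the members of $A$ have at most $4c^2d$ mistakes in $R$. Two of these, $a$ and $a'$, lie in the same $S$-class. Every vertex of $N(a)\triangle N(a')$ is a mistake for one of them, so $\delta_A(a,a')\le8c^2d$. ∎

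Rank is used only in the analysis. The algorithm never computes it.

## 3. The tree

Start with $A_n=V$. For $i=n,\dots,2$, choose two distinct vertices of $A_i$ minimizing $\delta_{A_i}$. Call one of them $a_i$ and the other its *partner*, and put $A_{i-1}=A_i\setminus\{a_i\}$. Call the remaining vertex $a_1$. Thus $A_i=\{a_1,\dots,a_i\}$, and the partner of $a_i$ is $a_{p(i)}$ for some $p(i)<i$.

Put $p(1)=0$, $N_0=\emptyset$, and
$$N_i=N(a_i),\qquad D_i=N_i\triangle N_{p(i)}\qquad(1\le i\le n).$$
Each $D_i$ is a union of at most $k$ $A_i$-classes. This is Lemma 5 for $i\ge2$, and is trivial for $i=1$. We call these classes the *pieces* of $D_i$.

Let $\mathcal L$ be the family consisting of all pieces, all singletons, and $V$, without repetitions. Its members are called *nodes*. Since the sets $A_i$ are nested, any two nodes are disjoint or nested. So $\mathcal L$ is a tree under inclusion. Its root is $V$, its leaves are the singletons, and every non-leaf node is partitioned by its children.

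**Lemma 6.** *Every chain of pieces has fewer than $h$ members. Hence every vertex lies in at most $h+1$ nodes.*

*Proof.* Let $X_1\supsetneq\dots\supsetneq X_m$ be pieces. Put $X_{m+1}=\emptyset$ and choose $w_s\in X_s\setminus X_{s+1}$ for each $s\le m$. By Lemma 4 there is a good set $W\subseteq\{w_1,\dots,w_m\}$ with $|W|\ge m/6^d$. Choose $w_s\in W$ so that exactly $\lfloor |W|/2\rfloor$ members of $W$ have larger index. Choose $i$ such that $X_s$ is a piece of $D_i$.

A piece of $D_j$ with $j>i$ lies within an $A_i$-class, so it cannot strictly contain $X_s$. Hence each of $X_1,\dots,X_s$ is a union of $A_i$-classes. These sets separate $w_1,\dots,w_s$ from each other, so those vertices lie in distinct $A_i$-classes.

Therefore $D_i$ contains at most $k$ of $w_1,\dots,w_s$. It contains all of $w_s,\dots,w_m$, since they lie in $X_s$. Thus
$$|W|/2<|D_i\cap W|\le |W|/2+k .$$
By (G), the first inequality forces $|D_i\cap W|>2|W|/3$. The second then gives $|W|<6k$, so $m<h$. ∎

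**Lemma 7.** *For every vertex $v$ and node $Y$, fewer than $2h$ children of $Y$ meet $N(v)$, or fewer than $2h$ children of $Y$ meet $V\setminus N(v)$.*

*Proof.* Otherwise we can choose $h$ vertices in $N(v)$ and $h$ vertices outside $N(v)$, from $2h$ distinct children of $Y$. By Lemma 4, these two sets have good subsets $W_1$ and $W_0$, each of size at least $6k$. Put $W=W_0\cup W_1$.

Every node contains $Y$, is disjoint from $Y$, or lies within a child of $Y$. So it contains all of $W$ or at most one vertex of $W$. Consequently,
$$\text{each }D_i\text{ contains all of }W\text{ or at most }k\text{ vertices of }W. \tag{1}$$

Call an index $i$ *biased* if $N_i$ contains most of exactly one of $W_0,W_1$. The index of $v$ is biased, and $0$ is not. Let $i$ be the least biased index. Then $p(i)$ is not biased. By (G), $D_i$ contains more than $2/3$ of one of $W_0,W_1$ and less than $1/3$ of the other. This contradicts (1). ∎

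For each vertex $v$, label the nodes with $0$ and $1$ as follows.

- For a leaf, $\sigma_v(\{x\})=1$ exactly when $x\in N(v)$.
- For any other node, $\sigma_v(Y)=1$ exactly when more children of $Y$ meet $N(v)$ than meet $V\setminus N(v)$.

Let $P(v)$ consist of the nodes whose label differs from their parent's, together with the root if its label is $1$. Counting label changes on the path from the root to $\{x\}$ gives
$$x\in N(v)\iff x\text{ lies in an odd number of members of }P(v). \tag{2}$$

**Lemma 8.** *Every vertex $v$ splits at most $M$ nodes, and $|P(v)|\le M$.*

*Proof.* Call a child $X$ of $Y$ *exceptional* if $\sigma_v(\{x\})\ne\sigma_v(Y)$ for some $x\in X$. By Lemma 7 and the definition of $\sigma_v(Y)$, every node has fewer than $2h$ exceptional children.

If $v$ does not split a node, then that node and all its descendants have the same label. So the parent of an exceptional node is split by $v$. Also, a non-root node that is not exceptional is unsplit and has its parent's label.

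It follows that the root and the exceptional nodes form a subtree, which contains $P(v)$ and all nodes split by $v$. By Lemma 6 its height is at most $h$. Its size is therefore at most $\sum_{j=0}^h(2h-1)^j\le(2h)^h$. ∎

A piece of $D_i$ was defined using the set $A_i$, which depends on $i$. The last lemma of this section shows that boundedly many sets define all pieces at once. Put $q=2(k+1)M+1$.

**Lemma 9.** *There are sets $S_1,\dots,S_q\subseteq V$ such that every non-leaf node is an $S_\gamma$-class for some $\gamma$.*

*Proof.* First, each non-leaf node $X$ is an $S(X)$-class for some set $S(X)$ of at most $k+1$ vertices. For the root, take $\emptyset$. Otherwise $X$ is a piece of some $D_i$. Take $a_i$, its partner if $i>1$, and for each other piece of $D_i$ one vertex of $A_i$ distinguishing that piece from $X$. These vertices lie in $A_i$, so none of them splits $X$. Together they distinguish $X$ from everything outside $D_i$ and from the other pieces of $D_i$.

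Now form a digraph on the non-leaf nodes, with an arc $X\to Y$ if some vertex of $S(X)$ splits $Y$. It has no loops, and by Lemma 8 its out-degrees are at most $(k+1)M$. So every subgraph of the underlying graph has a vertex of degree less than $q$, and there is a proper coloring with $q$ colors.

Let $S_\gamma$ be the union of the sets $S(X)$ over all nodes $X$ of color $\gamma$. If $X$ has color $\gamma$, then no vertex of $S_\gamma$ splits $X$, and $S_\gamma\supseteq S(X)$. So $X$ is an $S_\gamma$-class. ∎

## 4. Proof of Theorem 2

Let $V'=\{v':v\in V\}$ be a copy of $V$. The graph $H$ has vertex set $V\sqcup V'\sqcup\mathcal L$, with one color for each of these three parts. Its edges are
$$vv'\quad(v\in V),\qquad vX\quad(v\in X\in\mathcal L),\qquad v'X\quad(X\in P(v)).$$

**Degrees.** Every edge has an end in $V\cup V'$. By Lemmas 6 and 8, these vertices have degree at most $b=\max(h+2,M+1)$.

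**Interpretation.** By (2), vertices $v,x\in V$ are adjacent in $G$ exactly when $v'$ and $x$ have an odd number of common neighbors in $\mathcal L$. Here $v'$ is the unique neighbor of $v$ in $V'$, and the number of common neighbors is at most $h+1$. So a fixed first-order formula expresses this condition.

**Transduction.** Take $q+3$ copies of $G$. Use three of them for $V$, $V'$ and the leaves of $\mathcal L$, and number the others $1,\dots,q$. For each non-leaf node $X$, choose $\gamma$ such that $X$ is an $S_\gamma$-class, choose $x\in X$, and represent $X$ by the $\gamma$-th copy of $x$. The pair $(x,\gamma)$ determines $X$, so distinct nodes have distinct representatives. Use unary predicates to mark the copies, the representatives and the sets $S_1,\dots,S_q$.

Membership is now first-order definable. A vertex $v$ lies in the node represented by $(x,\gamma)$ exactly when $v$ and $x$ have the same neighbors in $S_\gamma$. For leaves, membership is given by the relation linking the copies. Hence inclusion of nodes, the child relation, and the relations "$X$ meets $N(v)$" and "$X$ meets $V\setminus N(v)$" are definable.

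By Lemma 7, a non-leaf node $Y$ has $\sigma_v(Y)=1$ exactly when, for some $j<2h$, precisely $j$ of its children meet $V\setminus N(v)$ and more than $j$ meet $N(v)$. So the labels are definable, and so is the relation $X\in P(v)$. This defines all edges of $H$ by a formula depending only on $c$ and $t$. Finally, delete the unused vertices.

**Running time.** In round $i$, find the $A_i$-classes by radix sort in time $O(n^2)$. Maintain a set $R$ with one vertex from each class. Classes only merge as $i$ decreases, so $R$ is maintained by deletions alone.

Also maintain the table of the numbers $|(N(a)\triangle N(a'))\cap R|$. For $a,a'\in A_i$, the entry equals $\delta_{A_i}(a,a')$. The table takes $O(n^3)$ time to initialize, and $O(n^2)$ time to update after each of the at most $n$ deletions from $R$. Choosing a minimizing pair and listing the pieces of $D_i$ takes $O(n^2)$ time per round.

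At most $(k+1)n+1$ sets are listed as nodes. Comparing them pairwise removes repetitions and gives the tree in time $O(n^3)$. For each vertex $v$ and node $X$, we test in time $O(n)$ whether $X$ meets $N(v)$ and whether it meets $V\setminus N(v)$. This gives all labels, all sets $P(v)$, and $H$ in total time $O(n^3)$. ∎

## 5. Proof of Theorem 1

The next lemma is the only place where neighborhood complexity must be *inherently* linear. Its coloring step adapts an argument from [1].

**Lemma 10.** *Let $\mathscr D$ have inherently linear neighborhood complexity, and suppose that every edge of every graph in $\mathscr D$ has an end of degree at most $b$. Then $\mathscr D$ has bounded expansion.*

*Proof.* Write $\operatorname{Inc}(H)$ for the vertex–edge incidence graph of $H$. We first transduce $\operatorname{Inc}(H)$ from $H\in\mathscr D$. Let $c'$ be an integer neighborhood complexity constant for $\mathscr D$.

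Say that two distinct vertices *conflict* if they have a common neighbor of degree at most $b$. Each conflicting pair inside a nonempty set $S$ lies in a set $N(x)\cap S$ of size at most $b$. There are at most $c'|S|$ such sets, so $S$ contains at most $c'b^2|S|/2$ conflicting pairs. Thus some vertex of $S$ conflicts with at most $c'b^2$ others in $S$. We can therefore color $V(H)$ with $c'b^2+1$ colors so that conflicting vertices get different colors.

For each edge $xy$, choose an end $x$ of degree at most $b$. Represent the edge by the $\gamma$-th additional copy of $x$, where $\gamma$ is the color of $y$. Since $y$ is the only neighbor of $x$ with that color, distinct edges have distinct representatives, and both ends are definable from the representative. So a fixed transduction produces $\operatorname{Inc}(H)$.

Now fix $r$, and let $J$ be a depth-$r$ minor of $H$, with trees $T_z$. In $\operatorname{Inc}(H)$, mark the roots of the trees, the edges of the trees, and one connecting edge for each edge of $J$. Join a connecting edge to a root if one of its ends can be reached from that root along at most $r$ tree edges. Keep only the roots and the connecting edges. The result is $\operatorname{Inc}(J)$.

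Hence the class of all these graphs $\operatorname{Inc}(J)$ is transducible from $\mathscr D$, and has linear neighborhood complexity with some constant $c_r$. In $\operatorname{Inc}(J)$, distinct edges of $J$ have distinct neighborhoods in $V(J)$. Therefore $|E(J)|\le c_r|V(J)|$. ∎

*Proof of Theorem 1.* The class $\mathscr C$ is edge-stable and has linear neighborhood complexity, so Theorem 2 provides the algorithm and the interpretation. Let $\mathscr D$ be the class of outputs of the algorithm on $\mathscr C$. It is transducible from $\mathscr C$, so it has inherently linear neighborhood complexity. By Lemma 10, it has bounded expansion. ∎

### A further consequence

The sparsification conjecture (see [7]) asserts that every monadically stable class is transducible from a nowhere dense class. The transduction in [1] is built using inherently linear neighborhood complexity, whereas Theorem 2 needs only linear neighborhood complexity. This gives the following case of the conjecture.

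**Corollary 11.** *For every monadically stable class $\mathscr C$ of linear neighborhood complexity, there is a nowhere dense class $\mathscr D$ such that each of $\mathscr C,\mathscr D$ is transducible from the other.*

*Proof.* Let $\mathscr D$ be the class of outputs in Theorem 2. It is monadically stable, being transducible from $\mathscr C$, and it excludes $K_{b+1,b+1}$ as a subgraph. Every monadically stable class that excludes a biclique as a subgraph is nowhere dense. This known fact follows from [5, 14], and is not used for Theorems 1 and 2. ∎

## References

1. J. Dreier, J. Gajarský, M. Pilipczuk. Efficient reversal of transductions of sparse graph classes. arXiv:2601.14906, 2026.
2. J. Gajarský, S. Kreutzer, J. Nešetřil, P. Ossona de Mendez, M. Pilipczuk, S. Siebertz, S. Toruńczyk. First-order interpretations of bounded expansion classes. *ACM Trans. Comput. Log.* 21(4), 2020.
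3. D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69, 1995.
4. J. Gajarský, R. McCarty. On classes of bounded tree rank, their interpretations, and efficient sparsification. *ICALP*, 2024.
5. Z. Dvořák. Induced subdivisions and bounded expansion. *European J. Combin.* 69, 2018.
6. S. Braunfeld, J. Nešetřil, P. Ossona de Mendez, S. Siebertz. Decomposition horizons and a characterization of stable hereditary classes of graphs. *European J. Combin.*, 2025.
7. N. Mählmann, S. Siebertz. Existential positive transductions of sparse graphs. arXiv:2601.15890, 2026.
8. K. Drabik, M. Dumas, C. Geniet, J. Nowakowski, M. Pilipczuk, S. Toruńczyk. Variants of merge-width and applications. arXiv:2602.23867, 2026.
9. J. Dreier. Lacon-, shrub- and parity-decompositions: characterizing transductions of bounded expansion classes. *Log. Methods Comput. Sci.* 19(2), 2023.
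10. J. Dreier, J. Gajarský, S. Kiefer, M. Pilipczuk, S. Toruńczyk. Treelike decompositions for transductions of sparse graphs. *LICS*, 2022.
11. W. Hodges. Encoding orders and trees in binary relations. *Mathematika* 28, 1981.
12. M. Malliaris, S. Shelah. Regularity lemmas for stable graphs. *Trans. Amer. Math. Soc.* 366, 2014.
13. N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2, 1988.
14. H. Adler, I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. *European J. Combin.* 36, 2014.
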